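\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Convex polygons with many sides]{A short proof of the P\'olya--Szeg\H{o} conjecture\\ for convex polygons with many sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for all large $N$, the regular $N$-gon uniquely minimizes the first Dirichlet eigenvalue among convex polygons of given area with at most $N$ sides. A superadditivity inequality reduces the problem to thin triangles, and a single compactness argument handles those. The proof uses no Fourier analysis, no stability theory and no numerical estimates.
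\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(P)$ be the first Dirichlet eigenvalue of the Laplacian on a polygon $P$, let $|P|$ be its area, and let $R_N$ be a regular $N$-gon. A side is a maximal segment of the boundary.

\begin{theorem}
There is $N_0$ such that, for every $N\ge N_0$ and every convex polygon $P$ with at most $N$ sides,
\[
|P|\,\lambda_1(P)\ge |R_N|\,\lambda_1(R_N),
\]
with equality if and only if $P$ is similar to $R_N$.
\end{theorem}

A \emph{cell} is a bounded convex polygon $Q$ with a distinguished side, its \emph{base}. Its \emph{opening} $\theta(Q)$ is $\pi$ minus the sum of the two angles adjacent to the base. For a triangle this is the apex angle. Put
\[
\Lambda(Q)=\min\Big\{\int_Q|\nabla v|^2:\ v\in H^1(Q),\ v=0\text{ on the base},\ \int_Qv^2=|Q|\Big\}.
\]
This positive number is invariant under similarities. Let $F(\theta)$ be its value for the isosceles triangle with apex angle $\theta$.

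\subsection*{Known results}
P\'olya and Szeg\H{o} \cite{PS} conjectured the inequality for all $N$, the cases $N=3,4$ being classical. Bogosel and Bucur \cite{BB} reduced each fixed $N$ to finitely many certified computations. The theorem above is due to Cheng, Gui, Hu and Li \cite{CGHL}, who proved it by a long perturbation analysis around the disk. Wang \cite{Wang} and Li \cite{Li} then proved the full conjecture, for all $N$ and all simple polygons, and theirs are the simplest proofs we know. Like Solynin and Zalgaller \cite{SZ} for capacity, and Bogosel, Bucur and Fragal\`a \cite{BBF1,BBF2} for torsion, they decompose the polygon and compare the pieces with triangles. They need three facts.
\begin{enumerate}
\item[(A)] $\Lambda(Q)\ge F(\theta(Q))$ for every cell of positive opening. Wang uses two rearrangements and a series of comparisons between mixtures of densities. Li computes Fourier transforms in terms of Gamma functions.
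\item[(B)] $F$ is strictly convex for small angles. Both papers use spectral estimates with explicit constants. In \cite[\S3]{Li}, for instance, the angle is complexified, and Rouch\'e's theorem and Cauchy's estimates are applied.
\item[(C)] The tangent to $F$ at $2\pi/N$ stays below $F$ on all of $(0,\pi)$. This takes further estimates for intermediate and obtuse angles.
\end{enumerate}

\subsection*{What is new}
The proof is new, and the theorem is not. As in \cite{CGHL}, our $N_0$ is not explicit, and we do not recover the stronger results of \cite{Wang,Li}. We keep the decomposition into cells but remove the computations behind (A)--(C).
\begin{enumerate}
\item[1.] For thin triangles, one compactness argument (Lemma~\ref{lem:key}) gives both the convexity of $F$ and the optimality of equal base angles. The idea is that the formal first-order correction to the eigenfunction violates the Dirichlet condition, so the second variation of the eigenvalue tends to $+\infty$. Its size never has to be computed.
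\item[2.] $\Lambda$ is superadditive when a triangle is cut through its apex (Lemma~\ref{lem:super}). Triangles that are not thin therefore need no estimate of their own.
\item[3.] We choose the cells so that the square of the eigenfunction has the same mean on each (Lemma~\ref{lem:partition}). No angles are prescribed, and the cell inequalities simply add.
\end{enumerate}
Of (A) we need only the easy part, which replaces a cell by the triangle with the same base angles (Lemma~\ref{lem:cap}). There we borrow Wang's use of symmetrization on a conformal strip, and Li's observation that the area density of a cell is a mixture of triangle densities. The weighted cells and the logarithmic potential in Lemma~\ref{lem:partition} come from \cite{BBF1,BBF2}; we use them with a signed density. The balanced cut in Lemma~\ref{lem:super} is in the spirit of Payne and Weinberger \cite{PW}.

\subsection*{Tools}
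No result of these papers is assumed. We use basic Sobolev space theory, the simplicity and positivity of ground states, the smooth dependence of a simple eigenvalue on the coefficients \cite[Ch.~VII, \S4]{Kato}, and the Schwarz--Christoffel formula \cite[Theorem~2.1]{DT}. We also use two classical inequalities. Let $S=\R\times(-\pi,\pi)$, and let a star denote symmetric decreasing rearrangement in $y\in(-\pi,\pi)$.
\begin{itemize}
\item \emph{Steiner symmetrization} \cite[Ch.~II]{Kawohl}. If $0\le v\in H^1_0(S)$, then $v^*\in H_0^1(S)$ and $\int_S|\nabla v^*|^2\le\int_S|\nabla v|^2$.
\item \emph{Hardy--Littlewood} \cite[Theorem~3.4]{LL}. If $K>0$ is a strictly decreasing function of $|y|$ and $f\ge0$, then $\int_{-\pi}^\pi Kf\le\int_{-\pi}^\pi Kf^*$. If both sides are finite and equal, then $f=f^*$ a.e.
\end{itemize}

\section{A balanced partition}

Let $P$ be an open convex polygon with $n$ sides, numbered cyclically. On $P$, the distance $d_i$ to the line of the $i$th side is an affine function. For $p\in\R^n$ put
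\[
Q_i=\{z\in P:\ e^{p_i}d_i(z)<e^{p_l}d_l(z)\text{ for all }l\ne i\}.
\]
These convex polygons partition $P$ up to a null set. In the relative interior of the $i$th side only $d_i$ vanishes, so $Q_i$ is a cell with that side as its base. Near the vertex between sides $i$ and $i+1$, the line
\[
L_i=\{e^{p_i}d_i=e^{p_{i+1}}d_{i+1}\}
\]
divides $P$ between $Q_i$ and $Q_{i+1}$. Hence the $2n$ base angles add up to $(n-2)\pi$, and
\begin{equation}\label{eq:sum}
\sum_{i=1}^n\theta(Q_i)=2\pi .
\end{equation}

\begin{lemma}\label{lem:partition}
For some $p\in\R^n$ we have $|P|\lambda_1(P)\ge\sum_i\Lambda(Q_i)$.
\end{lemma}

\begin{proof}
Let $u$ be the first eigenfunction, with $\int_Pu^2=|P|$, and let $f=u^2-1$. Then $\int_Pf=0$, $f$ is continuous on $\overline P$, and $f=-1$ on $\partial P$. Choose $D>0$ so that $f<0$ within distance $e^{-D}\operatorname{diam}P$ of $\partial P$. The function
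\[
\Phi(p)=\int_Pf\cdot\min_l\,(p_l+\log d_l)
\]
is continuous, and it is unchanged when the same constant is added to every $p_l$. By dominated convergence, $\partial_i\Phi=\int_{Q_i}f$.

Let $p$ maximize $\Phi$ on $[0,D]^n$. We may assume $\min_lp_l=0$. If $p_i=D$, then $d_i<e^{-D}\operatorname{diam}P$ on $Q_i$, so $\partial_i\Phi<0$, and lowering $p_i$ would increase $\Phi$. Thus every $p_i<D$, and so every $\partial_i\Phi\le0$. These derivatives add up to $\int_Pf=0$, so they all vanish. That is, $\int_{Q_i}u^2=|Q_i|$ for every $i$. Therefore
\[
|P|\lambda_1(P)=\sum_i\int_{Q_i}|\nabla u|^2\ge\sum_i\Lambda(Q_i).\qedhere
\]
\end{proof}

\section{From cells to triangles}

\begin{lemma}\label{lem:cap}
Let $Q$ be a cell of positive opening, and let $T\supset Q$ be the triangle with the same base and base angles. Then $\Lambda(Q)\ge\Lambda(T)$, with equality only if $Q=T$.
\end{lemma}

\begin{proof}
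Assume $Q\neq T$. Map the upper half-plane conformally onto $Q$, sending the negative real axis to the base. Let $\pi\alpha$ and $\pi\beta$ be the angles at the images of $0$ and $\infty$. The other $q\ge2$ vertices have preimages $r_i>0$ and exterior angles $\pi c_i>0$, where $c:=\sum c_i=\alpha+\beta<1$. By the Schwarz--Christoffel formula, the derivative of the map is a multiple of $z^{\alpha-1}\prod(z-r_i)^{-c_i}$. In the coordinates $z=e^{x+iy}$, $0<y<\pi$, the base is the line $y=\pi$, and the area element of $Q$ is a multiple of $J\,dx\,dy$, where
\[
J=|z|^{2\alpha}\prod_{i=1}^q|z-r_i|^{-2c_i}.
\]
The Dirichlet integral is conformally invariant. For functions vanishing on the base it controls the $H^1$ norm, both on $Q$ and on the strip. Reflecting across $y=0$, we obtain
\begin{equation}\label{eq:strip}
\frac1{\Lambda(Q)}=\max\Big\{\frac{\int_SJv^2}{\int_SJ}:\ v\in H_0^1(S)\text{ even in }y,\ \int_S|\nabla v|^2\le2\Big\}.
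\end{equation}
For $\omega\in\C\setminus\{0\}$ put $J_\omega=|z|^{2\alpha}|z-\omega|^{-2c}$. For every $r>0$, formula \eqref{eq:strip} also holds with $T$ and $J_r$ in place of $Q$ and $J$.

We claim that $J$ is a mixture of the $J_\omega$. For distinct $r_1,r_2\in\C$, the classical star--triangle identity states that
\begin{equation}\label{eq:star}
\int_\C\frac{|\omega-r_1|^{2c_2-2}\,|\omega-r_2|^{2c_1-2}}{|z-\omega|^{2(c_1+c_2)}}\,dA(\omega)
=\frac{C\,|r_1-r_2|^{2(c_1+c_2)-2}}{|z-r_1|^{2c_1}\,|z-r_2|^{2c_2}},
\end{equation}
where $C=C(c_1,c_2)>0$. To check it, substitute $\zeta=1/(\omega-z)$ and put $\zeta_i=1/(r_i-z)$. The powers of $|\zeta|$ cancel, and the left side becomes
\[
|z-r_1|^{2c_2-2}|z-r_2|^{2c_1-2}\int_\C|\zeta-\zeta_1|^{2c_2-2}|\zeta-\zeta_2|^{2c_1-2}\,dA(\zeta).
\]
This integral converges because $c_1+c_2<1$, and by scaling it equals $C|\zeta_1-\zeta_2|^{2(c_1+c_2)-2}$. This gives \eqref{eq:star}. The identity merges two factors of $J$ into one. Applying it $q-1$ times and using Tonelli's theorem, we find a positive function $\nu$ such that
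\begin{equation}\label{eq:mix}
J=\int_\C J_\omega\,\nu(\omega)\,dA(\omega).
\end{equation}

Let $v\ge0$ attain the maximum in \eqref{eq:strip}, and extend it $2\pi$-periodically in $y$. Let $\omega=re^{i\phi}$. The function $J_r$ is strictly decreasing in $|y|$. The Hardy--Littlewood inequality, followed by \eqref{eq:strip} for $T$ with the test function $v^*$, gives
\[
\int_SJ_\omega v^2=\int_SJ_r(x,y)\,v(x,y+\phi)^2\le\int_SJ_r\,(v^*)^2
\le\frac1{\Lambda(T)}\int_SJ_r=\frac1{\Lambda(T)}\int_SJ_\omega .
\]
Integrating against $\nu$ and using \eqref{eq:mix}, we get $\Lambda(Q)\ge\Lambda(T)$. Equality would force $v(x,y+\phi)=v^*(x,y)$ a.e.\ for almost every $\phi$. Then $v\in H_0^1(S)$ would be independent of $y$, hence zero, which is false.
\end{proof}

\begin{lemma}[Superadditivity]\label{lem:super}
If a segment from the apex to the base cuts a triangle $T$ into triangles $T'$ and $T''$, then $\Lambda(T)\ge\Lambda(T')+\Lambda(T'')$.
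\end{lemma}

\begin{proof}
Let $AB$ be the base of $T$, with $A$ a vertex of $T'$. Let $v$ be admissible for $\Lambda(T)$ and continuous on $\overline T$; such functions are dense among the admissible ones. Through a point $X$ between $A$ and $B$, draw the line parallel to the given segment. It cuts $T$ into cells $Q'$ and $Q''$, with bases $AX$ and $XB$, which have the same base angles as $T'$ and $T''$ respectively.

As $X\to A$, the cell $Q'$ shrinks to $A$, where $v=0$. So $\int_{Q'}(v^2-1)<0$ for $X$ near $A$. Likewise $\int_{Q'}(v^2-1)=-\int_{Q''}(v^2-1)>0$ for $X$ near $B$. For some $X$, therefore, $v^2$ has mean $1$ on both cells. By Lemma~\ref{lem:cap} and scale invariance,
\[
\int_T|\nabla v|^2\ge\Lambda(Q')+\Lambda(Q'')\ge\Lambda(T')+\Lambda(T'').\qedhere
\]
\end{proof}

\section{Thin triangles}

Up to similarity, a triangle $T$ has apex $(0,0)$ and base vertices $(1,k\pm t)$, with $t>0$. Define $s,\kappa,\rho$ by
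\[
\sqrt s=\frac t{1+k^2},\qquad \kappa=k\sqrt s,\qquad \rho=\sqrt{s+\kappa^2}=\frac t{\sqrt{1+k^2}} .
\]
Thus $\kappa=0$ exactly when the base angles are equal, and $\rho$ is half the base divided by the median from the apex.

Let $\Delta=\{|y|<x<1\}$ and $H=\{v\in H^1(\Delta):v=0\text{ on }x=1\}$. Norms and inner products below are those of $L^2(\Delta)$. The map $(x,y)\mapsto(x,kx+ty)$ sends $\Delta$ onto $T$ and turns the squared gradient into
\[
\Big(v_x-\frac ktv_y\Big)^2+\frac{v_y^2}{t^2}=\frac{v_x^2+s^{-1}(v_y-\kappa v_x)^2}{1+k^2}.
\]
Since $|T|=t$, it follows that
\begin{equation}\label{eq:mu}
\Lambda(T)=\sqrt s\,\mu(s,\kappa),\qquad
\mu(s,\kappa):=\min_{0\ne v\in H}\frac{\|v_x\|^2+s^{-1}\|v_y-\kappa v_x\|^2}{\|v\|^2}.
\end{equation}
The function $m(s)=\mu(s,0)$ is smooth and nonincreasing for $s>0$, and
\begin{equation}\label{eq:F}
F(\theta)=\tau\,m(\tau^2),\qquad \tau=\tan(\theta/2).
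\end{equation}
Let $u_\sigma$ be the positive minimizer for $m(\sigma)$ with $\|u_\sigma\|=1$. It is even in $y$. With $g_\sigma=\sigma^{-1}\partial_yu_\sigma$, its equation reads
\begin{equation}\label{eq:EL}
\ip{\partial_xu_\sigma}{\varphi_x}+\ip{g_\sigma}{\varphi_y}=m(\sigma)\ip{u_\sigma}{\varphi}\qquad(\varphi\in H).
\end{equation}

Let $j^2$ be the first Dirichlet eigenvalue of the unit disk. Let $U(x)$ be the radial profile of its positive eigenfunction, normalized by $\|U\|=1$. Then $U'(x)/x$ is smooth and
\[
U''+U'/x=-j^2U,\qquad U(1)=0,\qquad U'(1)\ne0 .
\]
The elements of $H$ that do not depend on $y$ are the profiles of radial $H_0^1$ functions on the disk. Among them, $\|v_x\|/\|v\|$ has minimum $j$, attained only at multiples of $U$. Hence $m\le j^2$, and Rellich's theorem gives the following fact.
\begin{itemize}
\item[($*$)] If a sequence in $H$ satisfies $\|v\|=1$, $\|v_y\|\to0$ and $\limsup\|v_x\|\le j$, then a subsequence converges to $\pm U$, weakly in $H$ and strongly in $L^2$.
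\end{itemize}
We write $\eta=y/x$.

\begin{lemma}\label{lem:limit}
\textup{(i)} As $(s,\kappa)\to(0,0)$, we have $\mu(s,\kappa)\to j^2$, and the positive normalized minimizer in \eqref{eq:mu} tends to $U$, weakly in $H$ and strongly in $L^2$.

\textup{(ii)} As $\sigma\to0$, we have $\limsup\|g_\sigma\|^2\le j^2/3$, and $g_\sigma\rightharpoonup\eta U'$ weakly in $L^2$.
\end{lemma}

\begin{proof}
(i) Extend $U$ by zero to $[1,\infty)$. The function $V=U\big((x+\kappa y)/(1-|\kappa|)\big)$ lies in $H$ and satisfies $V_y=\kappa V_x$. Testing with it gives $\limsup\mu\le j^2$. The normalized minimizer $v$ has $\|v_x\|^2\le\mu$ and $\|v_y\|\le(|\kappa|+\sqrt s)\sqrt\mu$. Now apply ($*$) and weak lower semicontinuity.

(ii) Write $u=u_\sigma$ and $g=g_\sigma$. Let $\overline v(x)=\frac12\int_{-1}^1v(x,\eta x)\,d\eta$ be the mean over vertical sections. This averaging is an orthogonal projection in $L^2(\Delta)$. It satisfies $(\overline v)_x=\overline{v_x+\eta v_y}$ and maps $H$ into $H$. In \eqref{eq:EL} take $\varphi=(u-\overline u)/\sigma$, so that
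\[
\varphi_y=g,\qquad \varphi_x=\sigma^{-1}(u_x-\overline{u_x})-\overline{\eta g}.
\]
We have $\ip{u_x}{u_x-\overline{u_x}}\ge0$. Since $\overline{\eta^2}=1/3$, Cauchy--Schwarz gives $\|\overline{\eta g}\|\le\|g\|/\sqrt3$. Poincar\'e's inequality on the sections gives $\ip u\varphi=\sigma^{-1}\|u-\overline u\|^2\le\sigma\|g\|^2$. As $\|u_x\|\le j$, we obtain
\[
\|g\|^2\le\frac j{\sqrt3}\|g\|+j^2\sigma\|g\|^2,
\]
which proves the bound.

By (i) and \eqref{eq:EL}, any weak limit point $g_0$ of $g_\sigma$ satisfies $\ip{U'}{\varphi_x}+\ip{g_0}{\varphi_y}=j^2\ip U\varphi$ for all $\varphi\in H$. The same identity holds with $\eta U'$ in place of $g_0$, because the field $(U',\eta U')$ has divergence $-j^2U$ and is tangent to the sides $y=\pm x$. Every function in $C_c^\infty(\Delta)$ has the form $\varphi_y$ with $\varphi\in H$, so $g_0=\eta U'$.
\end{proof}

The next lemma is the heart of the proof.

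\begin{lemma}\label{lem:key}
Fix any $M>0$. If $\sigma$, $s$ and $|\kappa|$ are small enough, then
\[
\mu(s,\kappa)\ge m(\sigma)-(s-\sigma)\|g_\sigma\|^2+M\big((s-\sigma)^2+\kappa^2\big).
\]
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $(\sigma,s,\kappa)\to0$. We pass to subsequences freely. Write $u=u_\sigma$, $g=g_\sigma$, $\mu=\mu(s,\kappa)$, and
\[
(s-\sigma,\kappa)=\varepsilon(a,b),\qquad \varepsilon>0,\quad a^2+b^2=1.
\]
Normalize the minimizer $v$ in \eqref{eq:mu} by $\ip vu=1$. Then $v=u+\varepsilon w$, where $w\in H$ and $\ip wu=0$. By Lemma~\ref{lem:limit}, $g$ and $v_x$ are bounded in $L^2$ and converge weakly to $\eta U'$ and $U'$. We have
\[
v_y-\kappa v_x=sg+\varepsilon R,\qquad\text{where } R=w_y-ag-bv_x,
\]
and therefore
\[
\mu\,(1+\varepsilon^2\|w\|^2)=\|u_x+\varepsilon w_x\|^2+s\|g\|^2+2\varepsilon\ip gR+\varepsilon^2s^{-1}\|R\|^2 .
\]
By \eqref{eq:EL}, $\|u_x\|^2=m(\sigma)-\sigma\|g\|^2$ and $\ip{u_x}{w_x}+\ip g{w_y}=0$. By parity in $y$, $\ip g{u_x}=0$. The last display thus becomes
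\[
\frac{\mu-m(\sigma)+(s-\sigma)\|g\|^2}{\varepsilon^2}=\|w_x-bg\|^2-b^2\|g\|^2+s^{-1}\|R\|^2-\mu\|w\|^2 .
\]
The left side is less than $M$ by assumption, so
\begin{equation}\label{eq:bound}
\|w_x-bg\|^2+s^{-1}\|w_y-ag-bv_x\|^2\le\mu\|w\|^2+O(1).
\end{equation}

If $\|w\|\to\infty$, then \eqref{eq:bound} shows that ($*$) applies to $w/\|w\|$, which therefore tends to $\pm U$ in $L^2$. This is impossible, since $\ip wu=0$ and $u\to U$. So $\|w\|$ is bounded. By \eqref{eq:bound}, $w$ is then bounded in $H$, and $R\to0$ in $L^2$. Passing to the limit, we have $(a,b)\to(a_0,b_0)\ne(0,0)$ and $w\rightharpoonup W\in H$, where
\[
W_y=(a_0\eta+b_0)\,U'(x).
\]
Hence the $H^1$ function $W-\big(a_0y^2/(2x)+b_0y\big)U'(x)$ does not depend on $y$, and its trace on $x=1$ is constant. But $W$ vanishes there, so this trace is $-(a_0y^2/2+b_0y)\,U'(1)$. Since $U'(1)\ne0$, it is not constant, a contradiction.
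\end{proof}

\begin{proposition}\label{prop:thin}
There is $\delta\in(0,\frac12]$ with the following properties.
\begin{enumerate}
\item[(a)] $F''>0$ on $(0,2\delta]$, $F(0+)=0$ and $F'(0+)=j^2/2$.
\item[(b)] Every triangle $T$ with $\rho\le\delta$ has opening $\theta\le2\delta$ and satisfies $\Lambda(T)\ge(1+\kappa^2)F(\theta)$.
\item[(c)] There is $\gamma>j^2/2$ such that every triangle $T$ with $\rho>\delta$ satisfies $\Lambda(T)\ge\gamma\,\theta(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\kappa=0$ in Lemma~\ref{lem:key} and let $s\to\sigma$. This shows that $m'(\sigma)=-\|g_\sigma\|^2$ for small $\sigma$, and that $m''(\sigma)\to+\infty$ as $\sigma\to0$. Differentiating \eqref{eq:F}, with $s=\tau^2$, gives
\[
F'=\tfrac12(1+s)(m+2sm'),\qquad F''=\tfrac12\tau(1+s)\big(h+2s(1+s)m''\big),
\]
where $h=m+(3+5s)m'$. By Lemma~\ref{lem:limit}, as $s\to0$ we have $m\to j^2$, $m'$ stays bounded, and $\liminf h\ge0$. Moreover $h'=6m'+(3+5s)m''\to+\infty$. So $h$ and $m''$ are both positive for small $s$, and (a) follows.

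(b) The opening of $T$ satisfies $\cot\theta=(1+k^2-t^2)/(2t)$. With $\tau=\tan(\theta/2)$, this reads
\[
\frac1\tau-\tau=\frac{1-\rho^2}{\sqrt s}=\frac{1-\kappa^2}{\sqrt s}-\sqrt s .
\]
This number lies between $1/\rho-\rho$ and $1/\sqrt s-\sqrt s$, so $\sqrt s\le\tau\le\rho$. In particular $\theta\le2\delta$. Inserting $\tau\ge\sqrt s$ in the same identity gives $\sqrt s\ge(1-\kappa^2)\tau$. If $\delta$ is small, Lemma~\ref{lem:key} with $\sigma=s$ and $M=3j^2$ gives $\mu(s,\kappa)\ge(1+3\kappa^2)m(s)$. Since $m(s)\ge m(\tau^2)$ and $\kappa^2\le\frac14$,
\[
\Lambda(T)=\sqrt s\,\mu(s,\kappa)\ge(1-\kappa^2)(1+3\kappa^2)\,\tau\,m(\tau^2)\ge(1+\kappa^2)F(\theta).
\]

(c) First consider triangles with $\delta/3\le\rho\le\delta$. For these, $\tan^2(\theta/2)+\kappa^2\ge\rho^2\ge\delta^2/9$, so $\theta$ and $\kappa$ cannot both be close to $0$. By (a), $F(\theta)/\theta$ increases strictly from $j^2/2$ on $(0,2\delta]$. Hence (b) gives a constant $\gamma>j^2/2$ such that $\Lambda\ge\gamma\theta$ for all these triangles.

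Now let $\rho>\delta$. Cut $T$ along the median from the apex, and repeat with every piece that still has $\rho>\delta$. The process stops, because $\rho\le t$ and each cut halves $t$. A cut lengthens the median by at most $t/2$, so the new value $\rho'$ satisfies $1/\rho'\le2/\rho+1\le3/\delta$. Thus all the final pieces have $\delta/3\le\rho\le\delta$. Their openings add up to $\theta(T)$, and Lemma~\ref{lem:super} gives $\Lambda(T)\ge\gamma\,\theta(T)$.
\end{proof}

\section{Proof of the theorem}

Put $\theta_N=2\pi/N$. By Proposition~\ref{prop:thin}, there is $N_0$ such that $\theta_N\le2\delta$ and $F'(\theta_N)\le\gamma$ for all $N\ge N_0$. Fix such an $N$, and let
\[
\ell(\theta)=F(\theta_N)+F'(\theta_N)(\theta-\theta_N)
\]
be the tangent to $F$ at $\theta_N$. By part (a) of the proposition, $\ell$ has positive slope and $\ell(0)<0$. We claim that every cell $Q$ satisfies
\begin{equation}\label{eq:tangent}
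\Lambda(Q)\ge\ell(\theta(Q)),
\end{equation}
with equality only if $Q$ is an isosceles triangle with apex angle $\theta_N$.

Let $\theta=\theta(Q)$. If $\theta\le0$, then $\Lambda(Q)>0>\ell(\theta)$. If $\theta>0$, then by Lemma~\ref{lem:cap} it suffices to prove the claim for triangles. For a triangle with $\rho>\delta$, part (c) gives $\Lambda\ge\gamma\theta>\ell(\theta)$. For a triangle with $\rho\le\delta$, parts (b) and (a) give $\Lambda\ge(1+\kappa^2)F(\theta)\ge\ell(\theta)$, with equality only if $\kappa=0$ and $\theta=\theta_N$. This proves the claim.

Let $P$ be a convex polygon with $n\le N$ sides. Lemma~\ref{lem:partition}, \eqref{eq:tangent} and \eqref{eq:sum} give
\[
|P|\lambda_1(P)\ge\sum_{i=1}^n\ell(\theta(Q_i))=n\,\ell(0)+2\pi F'(\theta_N)\ge N\ell(0)+2\pi F'(\theta_N)=NF(\theta_N).
\]
The polygon $R_N$ consists of $N$ isosceles triangles with apex angle $\theta_N$. The minimizer for $F(\theta_N)$ is symmetric, so its $N$ rotated copies form a function in $H_0^1(R_N)$. Testing with this function gives $NF(\theta_N)\ge|R_N|\lambda_1(R_N)$, and the inequality of the theorem follows.

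If equality holds, then $n=N$ and every $Q_i$ is an isosceles triangle with apex angle $\theta_N$. By the definition of the cells, $\overline{Q_i}\cap L_i=\overline{Q_{i+1}}\cap L_i$, so consecutive triangles share a whole leg. They are therefore congruent and have a common apex, and $P$ is a regular $N$-gon. Conversely, equality holds for every polygon similar to $R_N$, because $|P|\lambda_1(P)$ is invariant under similarities. \qed

\end{document}
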